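\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\htop}{h_{top}}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Pre}{\mathcal P}
\newcommand{\Suf}{\mathcal S}
\newcommand{\Irr}{\widehat X}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dimh}{Dim_H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main1}{Main Result 1}
\newtheorem*{main2}{Main Result 2}
\newtheorem*{main3}{Main Result 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Irregular sets and obstructions to almost specification]{Irregular sets, obstructions to almost specification and piecewise monotonic maps}
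\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson proved that, under almost specification, the set of points where the Birkhoff averages of a continuous function diverge is empty or has full entropy. We prove a version for every continuous map of a compact metric space: this irregular set either has full pressure, or has pressure at most that of the obstructions to a weak form of almost specification. The bound is attained. The same construction gives the optimal lower bound under specification with linear gaps, answering a question of Lin, Tian and Yu. For every transitive piecewise monotonic map we show that the irregular set has zero or full entropy, and in the expanding case Hausdorff dimension $0$ or $1$. A piecewise linear map with three branches shows that `zero' cannot be replaced by `empty'.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a continuous self-map of a compact metric space $(X,d)$, and let $\varphi:X\to\R$ be continuous. This paper concerns the size of the irregular set
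\[
\Irr(\varphi,f):=\Big\{x\in X:\ \frac1n\sum_{i=0}^{n-1}\varphi(f^ix)\text{ does not converge}\Big\}.
\]
This set is null for every invariant measure, yet it often obeys a dichotomy: it is empty or it has full topological entropy. The phenomenon was found for the full shift by Pesin and Pitskel' \cite{PP}. It was extended to mixing shifts of finite type in \cite{BS} and to maps with specification in \cite{CKS,Th1}. Thompson \cite{Th2}, building on work of Pfister and Sullivan \cite{PS1,PS2}, proved the dichotomy under almost specification and deduced it for every $\beta$-transformation.

Later work treats systems with shadowing \cite{DOT}, with the gluing orbit property \cite{LV}, and with suitable symbolic or hyperbolic approximations \cite{ZC,BNRR}. Two papers are especially close to ours. Lin, Tian and Yu \cite{LTY} consider specification in which a segment of length $n$ must be followed by a gap of length about $\tau n$. For $\tau<1$ they show that the union of all the irregular sets has entropy at least $\big(\frac1{1+\tau}-\frac{\tau^2}{(1+\tau)^2}\big)\htop(f)$. They ask whether the factor $\frac1{1+\tau}$ is valid for all $\tau$, and show that no larger factor is. Nakano and Yamamoto \cite{NY} extend the dichotomy from $\beta$-transformations to transitive piecewise monotonic maps whose periodic measures are dense in the ergodic measures. By Hofbauer and Raith \cite{HR}, this covers maps with two branches.

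Our first result assumes nothing about $f$. It involves the pressure $P^\perp(\psi)$ of the obstructions to gluing orbit segments, a quantity modelled on those of Climenhaga and Thompson \cite{CT1,CT2,CT3}. Under almost specification $P^\perp(\psi)=-\infty$, and the result becomes Thompson's dichotomy.

\begin{main1}
For every continuous map $f$ and all continuous $\varphi$ and $\psi$, the $\psi$-pressure of $\Irr(\varphi,f)$ is either full or at most $P^\perp(\psi)$.
\end{main1}

\begin{main2}
If $f$ has specification with gaps of relative size $\tau<\infty$, then every non-empty irregular set has entropy at least $\htop(f)/(1+\tau)$.
\end{main2}

\begin{main3}
For every transitive piecewise monotonic map, each irregular set has zero or full entropy. For piecewise expanding maps its Hausdorff dimension is correspondingly $0$ or $1$. There is a transitive map with three linear branches and a continuous function whose irregular set is residual but has entropy and dimension $0$.
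\end{main3}

The first result is stated formally as Theorem \ref{gap}, and Example \ref{sharp} shows that it is sharp. The second, Theorem \ref{linear}, answers the question of \cite{LTY}, and does so for each function $\varphi$ separately. The third consists of Theorems \ref{pm}, \ref{pe} and \ref{counter}. It removes the hypothesis on periodic measures from \cite{NY}, and shows that the original dichotomy first fails at three branches. Theorem \ref{pe} also says exactly which alternative occurs, and restores the original dichotomy for H\"older functions and for piecewise linear maps with algebraic coefficients.

The classical construction, which goes back to \cite{TV}, alternates between two invariant measures of large entropy. In our setting no suitable pair need exist. We use instead the observation that if the Birkhoff averages of a point converge, then its averages over time windows $[t,(1+\eta)t]$ converge to the same limit, however small $\eta$ is. Divergence can therefore be forced by windows which fill an arbitrarily small proportion of the orbit. Inserting a window may be costly, provided the cost is linear in its length, and the windows can all be cut from a single irregular orbit.

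Definitions are collected in \S\ref{defs}, and the construction is carried out in \S\ref{windows}. The first two main results are proved in \S\ref{mainsec}, and the third in \S\ref{interval} and \S\ref{failure}.

\section{Definitions and preliminaries}\label{defs}
Let $f$ be a continuous self-map of a compact metric space $(X,d)$. For $\varphi\in C(X)$, write $S_n\varphi=\sum_{i<n}\varphi\circ f^i$ and $\Var(\varphi,\eps)=\sup\{|\varphi(x)-\varphi(y)|:d(x,y)\le\eps\}$. Let $d_n(x,y)=\max_{i<n}d(f^ix,f^iy)$ and $B_n(x,\eps)=\{y:d_n(x,y)<\eps\}$.

\subsection{Topological pressure for non-compact sets}
For $Z\subset X$ and $\psi\in C(X)$, put
\[
m(Z,s,\psi,\eps)=\lim_{N\to\infty}\inf\sum_i\exp\big(-sn_i+S_{n_i}\psi(x_i)\big),
\]
where the infimum runs over countable covers of $Z$ by balls $B_{n_i}(x_i,\eps)$ with $n_i\ge N$. Let $P(Z,\psi,\eps)$ be the value of $s$ at which this quantity drops from $\infty$ to $0$. It increases, as $\eps$ decreases to $0$, to the pressure $P(Z,\psi)$. The entropy of $Z$ is $\htop(Z)=P(Z,0)$.

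We use the following standard facts \cite{Pe}. The pressure of a countable union is the supremum of the pressures. The number $P(X,\psi)$ is the classical pressure. We have $P(\emptyset,\psi)=-\infty$, while $P(Z,\psi)\ge\min\psi$ for $Z\ne\emptyset$. In a subshift, $S_n\psi$ varies by $o(n)$ on cylinders of length $n$. There $P(Z,\psi)$ can be computed from covers by cylinders, with $S_n\psi$ evaluated at any point of each cylinder.

\subsection{Orbit segments and gluing}
We identify $(x,n)\in X\times\N$ with the orbit segment $x,fx,\dots,f^{n-1}x$. A set $E$ is $(n,\eps)$ separated if $d_n(x,y)>\eps$ for distinct $x,y\in E$. For a collection $\D\subset X\times\N$, let
\[
\Lambda_n(\D,\psi,\eps)=\sup_E\sum_{x\in E}e^{S_n\psi(x)},\qquad Q(\D,\psi,\eps)=\limsup_{n\to\infty}\frac1n\log\Lambda_n(\D,\psi,\eps),
\]
where $E$ runs over the $(n,\eps)$ separated subsets of $\{x:(x,n)\in\D\}$. We set $\Lambda_0=1$. As $\eps\to0$, $Q(X\times\N,\psi,\eps)$ increases to $P(X,\psi)$.

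We allow insertions and deletions as well as mistakes, as in Feldman's metric \cite{Fe} and the edit metric of \cite{CTY}.

\begin{definition}
The segment $(y,m)$ is an \emph{$(\eps,\delta)$-copy} of $(x,n)$ if there are indices $0\le i_1<\dots<i_r<n$ and $0\le j_1<\dots<j_r<m$ such that $n-r\le\delta n$, $m-r\le\delta n$, and $d(f^{i_l}x,f^{j_l}y)\le\eps$ for all $l$. We say that $i_l$ is \emph{matched} with $j_l$.
\end{definition}

In this situation $|m-n|\le\delta n$ and $|S_m\varphi(y)-S_n\varphi(x)|\le n(\Var(\varphi,\eps)+2\delta\|\varphi\|)$. Hence
\begin{equation}\label{copy}
\Big|\frac1mS_m\varphi(y)-\frac1nS_n\varphi(x)\Big|\le\Var(\varphi,\eps)+3\delta\|\varphi\|.
\end{equation}

\begin{definition}\label{gluing}
Let $\tau\ge0$. A collection $\G\subset X\times\N$ has \emph{$\tau$-gluing at scale $\eps$} if for every $\delta>0$ there is $N(\delta)$ with the following property. Given $(x_1,n_1),\dots,(x_k,n_k)\in\G$ with all $n_i\ge N(\delta)$, there are $y\in X$ and integers $s_i,m_i$ such that each $(f^{s_i}y,m_i)$ is an $(\eps,\delta)$-copy of $(x_i,n_i)$, and
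\[
s_1=0,\qquad 0\le s_{i+1}-s_i-m_i\le\tau n_i\quad(1\le i<k).
\]
When $\tau=0$ we say that $\G$ has \emph{gluing at scale $\eps$}.
\end{definition}

The same conclusion then holds for infinite lists. Indeed, for each $i$ there are finitely many choices of $s_i$, $m_i$ and the matching, and the remaining conditions on $y$ are closed, so a diagonal argument applies.

\begin{remark}\label{implies}
Almost specification \cite{Th2} provides shadowing with no gaps and with $o(n_i)$ mistakes in the $i$th segment. It therefore gives gluing for $X\times\N$ at every scale. So does the approximate product property of \cite{PS1}, as one sees by cutting the segments into pieces of a common length. A collection with specification at scale $\eps$ has gluing at that scale, because bounded gaps can be absorbed into the copies.
\end{remark}

\subsection{The pressure of obstructions}
Following \cite{CT2,CT3}, a \emph{decomposition} is a triple $(\Pre,\G,\Suf)$ of collections such that for every $(x,n)$ we can write $n=p+g+s$ with
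\[
(x,p)\in\Pre,\qquad(f^px,g)\in\G,\qquad(f^{p+g}x,s)\in\Suf.
\]
Any of $p,g,s$ may be zero, in which case the corresponding condition is dropped.

\begin{definition}
The \emph{pressure of obstructions to gluing} is
\[
P^\perp(\psi)=\liminf_{\eps\to0}\ \inf Q(\Pre\cup\Suf,\psi,4\eps),
\]
where the infimum runs over decompositions in which $\G$ has gluing at scale $\eps$.
\end{definition}

If $X\times\N$ has gluing at every scale, then we may take $\Pre=\Suf=\emptyset$, and so $P^\perp(\psi)=-\infty$.

\section{A lower bound from windows}\label{windows}
\begin{definition}\label{oscdef}
For $0<c\le1$, a \emph{$c$-window} of $(z,n)$ is a segment $(f^iz,\ell)$ with $i\ge0$, $i+\ell\le n$ and $\ell\ge cn$. Its \emph{average} is $\frac1\ell S_\ell\varphi(f^iz)$. Consider the pairs $a<b$ such that, for some $c$, the collection $\G$ contains arbitrarily long segments having a $c$-window of average at most $a$, and arbitrarily long segments having a $c$-window of average at least $b$. We let $\osc(\G,\varphi)$ be the supremum of $b-a$ over these pairs, or $0$ if there are none.
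\end{definition}

\begin{theorem}\label{core}
Suppose that $\G$ has $\tau$-gluing at scale $\eps$ and that $\osc(\G,\varphi)>2\Var(\varphi,\eps)$. Then $\Irr(\varphi,f)\ne\emptyset$, and every continuous $\psi\ge0$ satisfies
\[
(1+\tau)\,P(\Irr(\varphi,f),\psi)\ge Q(\G,\psi,4\eps)-\Var(\psi,2\eps).
\]
If $\tau=0$, the inequality holds for every $\psi\in C(X)$.
\end{theorem}

The last assertion follows from the previous one by adding a constant to $\psi$. The rest of this section proves the others, so we assume $\psi\ge0$.

\subsection{Construction of the set $Y$}
Take $a,b,c$ as in Definition \ref{oscdef} with $b-a>2\Var(\varphi,\eps)$. Fix $q<Q(\G,\psi,4\eps)$, and let $\delta\in(0,c/2)$ be so small that
\begin{equation}\label{delta}
b-a>2\Var(\varphi,\eps)+6\delta\|\varphi\|/c.
\end{equation}
Write $H(u)=-u\log u-(1-u)\log(1-u)$. Choose $L\ge\max\{N(\delta),2\}$ with $H(1/L)+L^{-1}\log 2L\le\delta$ for which there is an $(L,4\eps)$ separated set $E\subset\{x:(x,L)\in\G\}$ with $\sum_{x\in E}e^{S_L\psi(x)}\ge e^{qL}$. Give $x\in E$ a probability proportional to $e^{S_L\psi(x)}$, and let $\mathbb P$ be the product measure on $E^\N$.

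We form an infinite list of \emph{free places}, each of length $L$, and of \emph{markers} $u_k\in\G$, of lengths $\nu_k\ge L$. At stage $k$ we append $\lceil\nu_k/(\delta L)\rceil$ free places and then $u_k$. We choose $u_k$ so that $\nu_k$ is at least the total length of the earlier stages, and so that $u_k$ has a $c$-window of average at most $a$ when $k$ is odd, and at least $b$ when $k$ is even. The list has two properties.
\begin{itemize}
\item[(A)] The total length of stages $1,\dots,k$ is at most $(3+1/\delta)\nu_k$.
\item[(B)] In every initial part of the list, the total length of the markers is at most $\delta$ times that of the free places.
\end{itemize}
For $\omega\in E^\N$, put $(\omega_i,L)$ in the $i$th free place. Apply Definition \ref{gluing} to the resulting list, and fix a point $y(\omega)$ together with its times and matchings. An entry of length $n$, with the gap after it, occupies at most $(1+\tau+\delta)n$ steps of the orbit. Let $Y=\{y(\omega):\omega\in E^\N\}$.

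\begin{lemma}
$Y\subset\Irr(\varphi,f)$.
\end{lemma}
\begin{proof}
Let $y\in Y$. Let $[\alpha_k,\beta_k)$ be the smallest interval of times along the orbit of $y$ which contains those matched with the chosen window of $u_k$. Matchings preserve order, so $(f^{\alpha_k}y,\beta_k-\alpha_k)$ is an $(\eps,\delta/c)$-copy of the window. In particular $\beta_k-\alpha_k\ge c\nu_k/2$, and by (A) the ratio $\beta_k/(\beta_k-\alpha_k)$ is bounded.

Suppose that $\frac1nS_n\varphi(y)\to A$. Then
\[
S_{\beta_k}\varphi(y)-S_{\alpha_k}\varphi(y)=A(\beta_k-\alpha_k)+o(\beta_k),
\]
so the averages over $[\alpha_k,\beta_k)$ tend to $A$. Put $\eta=\Var(\varphi,\eps)+3\delta\|\varphi\|/c$. By (\ref{copy}), odd $k$ give $A\le a+\eta$ and even $k$ give $A\ge b-\eta$. This contradicts (\ref{delta}).
\end{proof}

\subsection{The mass of a dynamical ball}
Cover $X$ by $K$ sets of diameter at most $4\eps$, where $K$ depends only on $\eps$. Put
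\[
q'=q-\Var(\psi,2\eps)-\delta(\|\psi\|+\log K),\qquad s=\frac{q'}{(1+\tau+\delta)(1+\delta)}-3H(\delta)-\delta.
\]

\begin{lemma}\label{mass}
Suppose that $q'>0$. For every ball $B=B_t(w,\eps)$, the set $\{\omega:y(\omega)\in B\}$ is contained in a union of cylinders of total $\mathbb P$-measure at most
\[
\exp\big(Lq'-st+S_t\psi(w)\big).
\]
\end{lemma}
\begin{proof}
Consider the longest initial part of the list of total length at most $t/(1+\tau+\delta)$. For every $\omega$, its entries are copied before time $t$. Let $j$ be the number of free places in it. Applying (B) to this part together with the next entry, we get
\begin{equation}\label{j}
\frac{t}{(1+\tau+\delta)(1+\delta)}-L\le jL\le t.
\end{equation}
The \emph{pattern} of $\omega$ records, for each of these $j$ places, the starting time of its copy, the length of its copy, and the two sets of unmatched indices. There are at most $\binom tj\le e^{tH(1/L)}$ choices for the starting times. Since a copy has length at most $2L$, there are at most $2Le^{3LH(\delta)}$ choices for the other data at each place. So there are at most $e^{(3H(\delta)+\delta)t}$ patterns.

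Fix a pattern and one of the $j$ places. Call $x\in E$ a \emph{candidate} if it occupies this place for some $\omega$ with the given pattern and with $y(\omega)\in B$. At each matched index, the orbit of a candidate is within $2\eps$ of a prescribed point of the orbit of $w$. Suppose that two candidates lie in a common set of our cover at each unmatched index. Then their $d_L$-distance is at most $4\eps$, so they are equal. Hence there are at most $K^{\delta L}$ candidates. Each of them satisfies
\[
S_L\psi(x)\le\sum_i\psi(f^iw)+L\Var(\psi,2\eps)+\delta L\|\psi\|,
\]
where $i$ runs over the times matched with this place. The candidates therefore have total probability at most $\exp(\sum_i\psi(f^iw)-Lq')$.

Different places use disjoint sets of times in $[0,t)$, and $\psi\ge0$. So each pattern contributes cylinders of total measure at most $\exp(S_t\psi(w)-jLq')$. We conclude by summing over the patterns and using (\ref{j}).
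\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
The irregular set contains $Y$, so it is non-empty and has pressure at least $0$. We may therefore assume that $Q(\G,\psi,4\eps)>\Var(\psi,2\eps)$, and take $q$ and $\delta$ so that $q'>0$. If the balls $B_{t_i}(w_i,\eps)$ cover $Y$, then the corresponding cylinders cover $E^\N$. By Lemma \ref{mass},
\[
\sum_i\exp(-st_i+S_{t_i}\psi(w_i))\ge e^{-Lq'}.
\]
Thus $P(\Irr(\varphi,f),\psi)\ge P(Y,\psi,\eps)\ge s$. Now let $\delta\to0$ and $q\to Q(\G,\psi,4\eps)$.
\end{proof}

\section{Main results}\label{mainsec}
\subsection{Arbitrary continuous maps}
\begin{theorem}\label{gap}
Let $f$ be a continuous self-map of a compact metric space $X$, and let $\varphi,\psi\in C(X)$. Then
\[
P(\Irr(\varphi,f),\psi)=P(X,\psi)\qquad\text{or}\qquad P(\Irr(\varphi,f),\psi)\le P^\perp(\psi).
\]
\end{theorem}

Only the empty set has pressure $-\infty$. So by Remark \ref{implies}, the theorem contains the dichotomy of \cite{Th2}.

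\begin{proof}
Suppose that $P(\Irr(\varphi,f),\psi)>P^\perp(\psi)$. Since pressure is countably stable, there are $\eta>0$ and $r\in\R$ such that the set
\[
Z=\Big\{x:\limsup\tfrac1nS_n\varphi(x)-\liminf\tfrac1nS_n\varphi(x)>\eta\Big\}
\]
satisfies $P(Z,\psi)>r>P^\perp(\psi)$. For arbitrarily small $\eps$, there is a decomposition in which $\G$ has gluing at scale $\eps$ and $\D=\Pre\cup\Suf$ satisfies $Q(\D,\psi,4\eps)<r$. Write $V=\Var(\psi,4\eps)$, and take $\eps$ so small that
\begin{equation}\label{small}
2\Var(\varphi,\eps)<\eta,\qquad P(Z,\psi,9\eps)>r+V,\qquad Q(X\times\N,\psi,8\eps)>r+V.
\end{equation}
In each of our collections and for each length $n$, fix a maximal $(n,4\eps)$ separated set. Every segment of that length in the collection is within $d_n$-distance $4\eps$ of one of its points.

\emph{Step 1: $\G$ has nearly full pressure.} Decompose each segment of length $n$, and approximate its three parts by points of the separated sets just fixed. Two segments with the same $p,g,s$ and the same approximations are within $d_n$-distance $8\eps$. Therefore
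\[
\Lambda_n(X\times\N,\psi,8\eps)\le e^{nV}\sum_{p+g+s=n}\Lambda_p(\D,\psi,4\eps)\Lambda_g(\G,\psi,4\eps)\Lambda_s(\D,\psi,4\eps).
\]
So $Q(X\times\N,\psi,8\eps)\le V+\max\{r,Q(\G,\psi,4\eps)\}$, and (\ref{small}) gives
\begin{equation}\label{full}
Q(\G,\psi,4\eps)\ge Q(X\times\N,\psi,8\eps)-V.
\end{equation}

\emph{Step 2: an exceptional set.} Let $Z'$ consist of the points $x$ with the following property: for every $\theta\in(0,1)$, there are infinitely many $n$ such that $(f^mx,n-m)\in\D$ for some $0\le m\le\theta n$. We claim that $P(Z',\psi,9\eps)\le r+V$.

Cover $X$ by $K$ sets of diameter at most $4\eps$, and fix $m\le\theta n$. Sort the points $x$ with $(f^mx,n-m)\in\D$ according to the sets containing $x,\dots,f^{m-1}x$, and according to the point which approximates $(f^mx,n-m)$. Each class lies in $B_n(w,9\eps)$ for any of its members $w$. Choosing one $w$ from each class, we get
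\[
\sum_we^{S_n\psi(w)}\le(Ke^{\|\psi\|})^me^{nV}\Lambda_{n-m}(\D,\psi,4\eps)\le Ce^{n(r+V+\theta C')},
\]
where $C'=\log K+\|\psi\|+|r|$ and $C$ does not depend on $m$ or $n$. For every $N$, the balls obtained from all $n\ge N$ and $m\le\theta n$ cover $Z'$. Hence $P(Z',\psi,9\eps)\le r+V+\theta C'$, and the claim follows as $\theta\to0$.

\emph{Step 3: windows from one orbit.} By Step 2 and (\ref{small}), there is a point $x\in Z\setminus Z'$. Choose $\theta\in(0,1)$ and $n_0$ so that $(f^mx,n-m)\notin\D$ whenever $n\ge n_0$ and $m\le\theta n$. For $n\ge n_0$, the decomposition of $(x,n)$ must then have $p<n_0$ and $p+g>\theta n$. So for large $n$, the segment $(f^{n_0}x,\lfloor\theta n\rfloor-n_0)$ is a $\theta/2$-window of $(f^px,g)\in\G$. As $\lfloor\theta n\rfloor$ takes every large integer value, the averages of these windows have the same upper and lower limits as $\frac1nS_n\varphi(x)$. Thus $\osc(\G,\varphi)>\eta>2\Var(\varphi,\eps)$.

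Theorem \ref{core} and (\ref{full}) now give $P(\Irr(\varphi,f),\psi)\ge Q(X\times\N,\psi,8\eps)-2V$. Since $\eps$ can be taken arbitrarily small, the irregular set has full pressure.
\end{proof}

The second alternative can hold with equality, even for a mixing subshift.

\begin{example}\label{sharp}
Use the alphabet $\{\mathtt a,\mathtt b,\mathtt c,0,1,*\}$. Take as generators the letters $\mathtt a,\mathtt b,\mathtt c$ and the words $v{*}^{k^2}$, where $v\in\{0,1\}^k$ has equally many $0$s and $1$s. Let $X$ be the smallest subshift containing all infinite concatenations of generators. It is mixing, and its entropy is at least $\log3$. Let $\G$ be given by the concatenations of generators, and $\Pre=\Suf$ by the subwords of generators. This decomposition shows that $P^\perp(0)\le\log2$.

Let $\varphi=1_{[1]}-1_{[0]}$. A point of $X$ has a tail which lies in $\{0,1\}^\N$, or is ${*}^\infty$, or is an infinite concatenation of generators. The irregular points of the first kind have entropy $\log2$ by \cite{PP}, and there are none of the second kind. Since $\varphi$ sums to zero over each generator, an irregular point of the third kind has, for some $B$ and infinitely many $k$, a generator $v{*}^{k^2}$ starting before time $Bk$. It therefore begins with a word of length at most $(B+1)k$ followed by ${*}^{k^2}$. Such points form a set of entropy zero. So $\htop(\Irr(\varphi,\sigma))=\log2<\htop(\sigma)$, and Theorem \ref{gap} forces $P^\perp(0)=\log2$.
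\end{example}

\subsection{Specification with linear gaps}
Suppose that $f$ has the non-uniform specification property of \cite{LTY} with gap function $M(n,\eps)$. All we need from this is that, for any segments $(x_1,n_1),\dots,(x_k,n_k)$, there is $y$ with $d_{n_i}(f^{s_i}y,x_i)\le\eps$ for all $i$, where $s_1=0$ and $s_{i+1}=s_i+n_i+M(n_i,\eps)$. Put
\[
\tau=\sup_{\eps>0}\liminf_{n\to\infty}\frac{M(n,\eps)}n.
\]

\begin{theorem}\label{linear}
Suppose that $\tau<\infty$ and that $\int\varphi\,d\mu$ is not the same for all invariant probability measures $\mu$. Then $\Irr(\varphi,f)\ne\emptyset$ and
\[
\htop(\Irr(\varphi,f))\ge\frac{\htop(f)}{1+\tau}.
\]
\end{theorem}
\begin{proof}
Fix $\tau'>\tau$. The collection $\G=\{(x,n):M(n,\eps)\le\tau'n\}$ has $\tau'$-gluing at scale $\eps$, and for infinitely many $n$ it contains every segment of length $n$. Choose ergodic measures $\mu_1,\mu_2$ which give $\varphi$ different integrals. The segments starting at a generic point of each show that $\osc(\G,\varphi)\ge|\int\varphi\,d\mu_1-\int\varphi\,d\mu_2|$. For small $\eps$ this exceeds $2\Var(\varphi,\eps)$, so Theorem \ref{core} applies and gives
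\[
(1+\tau')\htop(\Irr(\varphi,f))\ge Q(\G,0,4\eps)\ge\liminf_{n\to\infty}\frac1n\log\Lambda_n(X\times\N,0,4\eps).
\]
The right side tends to $\htop(f)$ as $\eps\to0$ \cite[\S7.2]{Wa}. Finally let $\tau'\to\tau$.
\end{proof}

The hypothesis on $\varphi$ holds whenever $\Irr(\varphi,f)\ne\emptyset$, as one sees by taking limits of empirical measures. As recalled in \cite[\S1.1]{LTY}, such a $\varphi$ exists whenever $X$ has more than one point. So the theorem answers Question 2 of that paper. The examples there show that the factor $1/(1+\tau)$ cannot be increased.

\section{Piecewise monotonic maps}\label{interval}
A map $T:[0,1]\to[0,1]$ is \emph{piecewise monotonic} if finitely many partition points, including $0$ and $1$, divide $[0,1]$ into open intervals $I_1,\dots,I_b$ on each of which $T$ is continuous and strictly monotone. It is \emph{piecewise expanding} if each branch extends to a $C^1$ function on $\overline{I_j}$ with $|T'|\ge\lambda>1$. It is \emph{transitive} if it has a dense orbit.

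Let $X_T$ be the set of points whose orbits avoid the partition points. Its complement is countable, and every orbit is eventually periodic or enters $X_T$. So nothing is lost by regarding $\Irr(\varphi,T)$ as a subset of $X_T$.

For a word $w=w_0\dots w_{n-1}$, the set $I_w=\bigcap_{i<n}T^{-i}I_{w_i}$ is an open interval or is empty. In the first case we call $w$ admissible. The admissible words define a subshift $(\Sigma,\sigma)$ with cylinders $[w]$, and we write $\iota:X_T\to\Sigma$ for the itinerary map. As in \cite{NY}, entropy is measured with cylinders: $\htop(Z)=\htop(\iota Z)$ for $Z\subset X_T$, and $\htop(T)=\htop(\sigma)$.

\begin{theorem}\label{pm}
If $T$ is transitive and piecewise monotonic and $\varphi\in C([0,1])$, then $\Irr(\varphi,T)$ is empty, or has entropy $0$, or has entropy $\htop(T)$.
\end{theorem}

For expanding maps we can say which case occurs. Let $I_n(x)$ be the interval $I_w$ which contains $x$ and has $|w|=n$. Define the set of \emph{Liouville points} by
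\[
\mathcal L_T=\Big\{x\in X_T:\ \limsup_{n\to\infty}-\frac1n\log|I_n(x)|=\infty\Big\}.
\]

\begin{theorem}\label{pe}
Let $T$ be transitive and piecewise expanding, and let $\varphi\in C([0,1])$ have non-empty irregular set.
\begin{enumerate}
\item If $\Irr(\varphi,T)\not\subset\mathcal L_T$, then $\Irr(\varphi,T)$ has entropy $\htop(T)$ and Hausdorff dimension $1$.
\item If $\Irr(\varphi,T)\subset\mathcal L_T$, then its entropy and its Hausdorff dimension are $0$.
\item The first case holds if $\varphi$ is H\"older continuous. It also holds if the branches of $T$ are affine and their coefficients and the partition points are algebraic numbers.
\end{enumerate}
\end{theorem}

Until the proof of Theorem \ref{pm}, we assume that $T$ is transitive and piecewise expanding. Then $|I_w|\le\lambda^{-|w|}$, so we may define a continuous map $\pi:\Sigma\to[0,1]$ by $\{\pi\omega\}=\bigcap_n\overline{I_{\omega_0\dots\omega_n}}$. It is at most two-to-one, and $\pi^{-1}(x)=\{\iota x\}$ for $x\in X_T$. Hence $\Sigma\setminus\iota X_T$ is countable.

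Let $\gamma(\omega)=\log|T'(\pi\omega)|$, computed with the branch $\omega_0$. This function is continuous and $\gamma\ge\log\lambda$. In particular, countable sets have negative pressure for $-\gamma$. Let $\rho_m$ be the least length of a non-empty $I_w$ with $|w|=m$. An interval shorter than $\rho_m$ meets at most two such $I_w$.

\subsection{Hausdorff dimension}
The following form of Bowen's equation is of a familiar kind. We prove it because $I_w$ can be much shorter than the derivative suggests.

\begin{lemma}\label{bowen}
For non-empty $Z\subset X_T$, the number $\dimh Z$ is the unique zero of $t\mapsto P(\iota Z,-t\gamma)$. Consequently $P(\Sigma,-\gamma)=0$, and
\[
\htop(Z)/\max\gamma\le\dimh Z\le\htop(Z)/\log\lambda.
\]
\end{lemma}
\begin{proof}
The function equals $\htop(Z)$ at $t=0$, and its difference quotients lie in $[-\max\gamma,-\log\lambda]$. Since $|I_w|\le\max_{[w]}e^{-S_{|w|}\gamma}$, we have $\dimh Z\le t$ whenever $P(\iota Z,-t\gamma)<0$.

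Conversely, let $t>\dimh Z$. Choose $m$ so that $\kappa=\log2/(m\log\lambda)$ satisfies $t-\kappa>\dimh Z$. Let $J$ be an interval with $|J|<\rho_m$. Starting from the empty word, we extend words $m$ letters at a time and keep those for which $I_w$ meets $J$. We stop at $w$ as soon as
\[
|J|\max_{[w]}e^{S_{|w|}\gamma}\ge\rho_m.
\]
If we have not stopped at $w$, then $T^{|w|}(J\cap I_w)$ is shorter than $\rho_m$, so at most two extensions of $w$ are kept. Also $\lambda^{|w|}|J|<1$ in that case. Hence we stop at no more than $2|J|^{-\kappa}$ words. Their cylinders cover $\iota(J\cap X_T)$, their lengths tend to infinity as $|J|\to0$, and
\[
\sum_w\min_{[w]}e^{-tS_{|w|}\gamma}\le2\rho_m^{-t}|J|^{t-\kappa}.
\]
Applying this to covers of $Z$ with $\sum|J|^{t-\kappa}$ arbitrarily small, we get $P(\iota Z,-t\gamma)\le0$. This proves the first assertion. Taking $Z=X_T$ gives $P(\Sigma,-\gamma)=0$, and the inequalities follow from the bounds on the difference quotients.
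\end{proof}

\subsection{Loops}
For an open interval $J$, write $T_w(J)=T^{|w|}(J\cap I_w)$. This is an open interval or is empty, and $T_{ww'}(J)=T_{w'}(T_w(J))$. The next lemma takes the place of Hofbauer's Markov diagram \cite{Ho}.

\begin{lemma}\label{return}
There are an open interval $U$, a constant $C$ and a finite set $\mathcal V$ of words with the following properties.
\begin{enumerate}
\item For every open interval $J$, there is a word $u$ with $T_u(J)\supset U$ and $|u|\le C(1+|\log|J||)$.
\item The intervals $T_v(U)$, $v\in\mathcal V$, cover all but finitely many points of $[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a dense orbit in $X_T$. Every tail of it is also dense.

(1) Choose $m$ with $\lambda^m\ge4$. If $|J|<\rho_m$, then $|T_w(J)|\ge2|J|$ for some $w$ of length $m$. So a word of length $O(1+|\log|J||)$ takes $J$ to an interval of length at least $\rho_m$. Choose open intervals $J_1,\dots,J_k$ so that every interval of that length contains one of them. Once the dense orbit has visited every $J_i$, it lies in an intersection $\bigcap_iT_{w^i}(J_i)$ for some words $w^i$. Let $U$ be this intersection.

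(2) The set $O=\bigcup_wT_w(U)$ is open and dense. If a component $A$ of $O$ contains no partition point, then $T(A)$ lies in a component of length at least $\lambda|A|$. Only finitely many components $A$ contain a partition point, and they give finitely many non-empty intervals $T(A\cap I_j)$. Let $\ell$ be the least length of $U$ and of these intervals. By induction on $|w|$, every non-empty $T_w(U)$ lies in a component of length at least $\ell$. So $O$ has finitely many components, and its complement is finite.

By a \emph{side} we mean a point of $[0,1]$ together with a direction from it into the interval. A side has one-sided neighbourhoods, and $T$ acts on sides. Call a side \emph{bad} if none of its neighbourhoods lies in a single $T_w(U)$. There are finitely many bad sides, and every preimage of a bad side is bad. Let $N_r$ be the union of their neighbourhoods of length $r$, where $r$ is small.

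Suppose that $x\in I_j$ and $Tx\in N_r$. Then $T(I_j)$ contains the whole neighbourhood in which $Tx$ lies, so $x$ lies in the neighbourhood of length $r/\lambda$ of a bad side. Thus no orbit in $X_T$ enters $N_r$ from outside. Since we have a dense orbit, $N_r$ is empty and no side is bad. Now (2) follows by compactness.
\end{proof}

Call a non-empty word $w$ a \emph{loop} if $T_w(U)\supset U$. Concatenations of loops are loops. Hence the collection
\[
\G=\{(\omega,n)\in\Sigma\times\N:\ \omega_0\dots\omega_{n-1}\text{ is a loop}\}
\]
has gluing at every scale.

\begin{lemma}\label{dimone}
If $\osc(\G,\varphi\circ\pi)>0$, then $\dimh\Irr(\varphi,T)=1$.
\end{lemma}
\begin{proof}
Write $r_w=\max_{[w]}e^{-S_{|w|}\gamma}$ and fix $\kappa>0$. Since $P(\Sigma,-\gamma)=0$, we have $\sum_{|w|=n}r_w\le e^{\kappa n}$ for large $n$. Also $|U\cap I_w|\le r_w|T_w(U)|$. So the words of length $n$ with $|T_w(U)|<e^{-2\kappa n}$ account for a part of $U$ of measure at most $e^{-\kappa n}$. For large $n$, the remaining words therefore satisfy $\sum r_w\ge|U|/2$.

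By Lemma \ref{return}(1), each remaining word extends to a loop $wu$ with $|u|\le C(1+2\kappa n)$. We keep those with the value of $|u|$ that contributes most to $\sum r_w$. This gives a length $n'\ge n$ for which
\[
\sum_{\text{loops }w',\ |w'|=n'}\ \min_{[w']}e^{-S_{n'}\gamma}\ge\exp\big(-2C\kappa n\max\gamma-o(n)\big).
\]
As $\kappa$ is arbitrary, $Q(\G,-\gamma,4\eps)\ge0$ for all small $\eps$. Theorem \ref{core} with $\eps\to0$ shows that the irregular set of $\varphi\circ\pi$ has non-negative pressure for $-\gamma$. It differs from $\iota\Irr(\varphi,T)$ by a countable set, so Lemma \ref{bowen} finishes the proof.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of the dimension statements in Theorem \ref{pe}(1) and (2)]
For all $A$ and $N$, the set $\mathcal L_T$ is covered by the intervals $I_w$ with $|w|\ge N$ and $|I_w|\le e^{-A|w|}$. There are at most $b^n$ words of length $n$, so $\dimh\mathcal L_T\le(\log b)/A$. Thus $\dimh\mathcal L_T=0$.

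Now let $x\in\Irr(\varphi,T)\setminus\mathcal L_T$. There is $A$ such that, for every $n$, the prefix $w$ of $\iota x$ of length $n$ has $|I_w|\ge e^{-An}$. By Lemma \ref{return}(2), some $v\in\mathcal V$ satisfies $|T_v(U)\cap I_w|\ge e^{-An}/\#\mathcal V$, and $T_{vw}(U)$ is at least as long. By Lemma \ref{return}(1), there is a loop $vwu$ of length $O(n)$. The word $w$ determines a $c$-window of it, with $c$ independent of $n$, whose average is $\frac1nS_n\varphi(x)+o(1)$. Since $x$ is irregular, $\osc(\G,\varphi\circ\pi)>0$, and Lemma \ref{dimone} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pm}]
We may assume that $\htop(T)>0$. Alsed\`a and Misiurewicz \cite{AM} prove that a transitive piecewise monotonic map of positive entropy, continuous or not, is conjugate by a homeomorphism of the interval to a map with slopes $\pm e^{\htop(T)}$. The conjugacy preserves itineraries, so we may assume that $T$ has this form. Lemma \ref{bowen} then gives $\htop(Z)=\htop(T)\dimh Z$ for non-empty $Z\subset X_T$. We have just shown that the irregular set has dimension $0$ or $1$.
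\end{proof}

\begin{proof}[End of the proof of Theorem \ref{pe}]
By Lemma \ref{bowen}, the entropy of the irregular set is zero in case (2) and positive in case (1). In case (1) it is therefore full, by Theorem \ref{pm}. It remains to prove (3).

For H\"older $\varphi$ we use an argument of Liv\v sic type. The sum $S_{|w|}(\varphi\circ\pi)$ varies by a uniformly bounded amount on $[w]$. Writing $S(w)$ for any of its values, we have $S(ww')=S(w)+S(w')+O(1)$. By Lemma \ref{dimone} and (2), it is enough to rule out $\osc(\G,\varphi\circ\pi)=0$, so suppose that this holds. Powers of a loop are loops, so all the periodic sequences $w^\infty$, where $w$ is a loop, have the same average. We may take this average to be $0$. Then $S(w)=O(1)$ for all loops.

Let $w$ be any admissible word. Choose $v\in\mathcal V$ with $T_{vw}(U)\ne\emptyset$. Then choose $v'\in\mathcal V$ so that $J=T_{vw}(U)\cap T_{v'}(U)$ is non-empty, and choose $u$ with $T_u(J)\supset U$. Both $vwu$ and $v'u$ are loops, so
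\[
S(w)=S(vwu)-S(v'u)+O(1)=O(1).
\]
Thus the Birkhoff sums are uniformly bounded, which contradicts $\Irr(\varphi,T)\ne\emptyset$.

In the algebraic case, the endpoints of $I_w$ are obtained from partition points by applying at most $n=|w|$ inverse branches. All the coefficients lie in one number field. So for a fixed positive integer $D$, the number $D^{n+1}|I_w|$ is a non-zero algebraic integer in that field, and its conjugates have modulus at most $e^{O(n)}$. Its norm has modulus at least $1$, so $|I_w|\ge e^{-O(n)}$. Hence $\mathcal L_T=\emptyset$.
\end{proof}

\section{Failure of the dichotomy for three branches}\label{failure}
\begin{theorem}\label{counter}
There are a transitive map $T:[0,1]\to[0,1]$, with three affine branches of a common slope $\lambda\in(1,2)$, and a function $\varphi\in C([0,1])$, such that $\Irr(\varphi,T)$ is residual and has entropy $0$ and Hausdorff dimension $0$.
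\end{theorem}

Here $\htop(T)=\log\lambda>0$. By \cite{HR,NY} there is no such example with two branches. To obtain $T$ we blow up a backward orbit of one of Keane's interval exchanges \cite{Ke}, in the manner of Denjoy. We then construct a function whose sums cancel, on average, over the passages through the inserted intervals.

\subsection{An interval exchange}
For a positive vector $l=(l_1,\dots,l_4)$, divide $[0,\sum l_i)$ from left to right into half-open intervals $\Delta_1,\dots,\Delta_4$ of lengths $l_i$. Let $R_l$ rearrange them by translations into the order $\Delta_4,\Delta_2,\Delta_1,\Delta_3$.

We recall Keane's induction. Let $m,n\ge2$, let $l'=(a,b,c,e)$ be positive, and suppose that
\begin{equation}\label{keane}
l_1=c+e,\quad l_2=m(a+b)-a,\quad l_3=nl_4-c,\quad l_4=a+b+c+e.
\end{equation}
Then $R_l$ maps $\Delta_4$ onto $[0,l_4)$, and it translates $\Delta_1,\Delta_2,\Delta_3$ by $l_2+l_4$, $a+b$ and $l_4$ respectively. Measuring position in $\Delta_4$ from its left endpoint, we find the following first returns to $\Delta_4$.
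\[
\begin{array}{c|l|l|l}
j&\text{interval }\Delta_j'&\text{itinerary }\zeta(j)&\text{returns to}\\ \hline
4&(0,e)&4\,1\,3^n&(a+b+c,\ l_4)\\
3&(e,\ e+c)&4\,1\,3^{n-1}&(0,\ c)\\
2&(e+c,\ e+c+b)&4\,2^m3^n&(a+c,\ a+b+c)\\
1&(e+c+b,\ l_4)&4\,2^{m-1}3^n&(c,\ a+c)
\end{array}
\]
After reversing the orientation, the return map is $R_{l'}$ on these four open intervals. Moreover, the common endpoint of $\Delta'_3$ and $\Delta'_4$ follows the itinerary $\zeta(3)$ through the interiors of the $\Delta_i$, and then lands on the common endpoint of $\Delta_3$ and $\Delta_4$.

We use substitutions $\zeta_k$ of this form, with parameters $m_k,n_k$. Put $W_j^0=j$, $W_j^k=\zeta_1\cdots\zeta_k(j)$ and $L_k=\max_j|W_j^k|$, and define inductively
\[
n_{k+1}=100L_k^2,\qquad m_{k+1}=2^{k+3}(n_{k+1}+1)L_k.
\]
The image of any letter under three successive substitutions contains all four letters. By compactness, there are non-zero non-negative vectors $l^k$, $k\ge0$, with $\sum_il_i^0=1$, such that each pair $(l^{k-1},l^k)$ satisfies (\ref{keane}) with parameters $m_k,n_k$. By the previous sentence, they are all positive.

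From now on let $l=l^0$ and $R=R_l$. Iterating the induction, we see that for each $k$ the interval $[0,1)$ is, up to a finite set, the union of four towers of open intervals with itineraries $W_1^k,\dots,W_4^k$. Their floors have length at most $2^{-k}$, because $l_3^k\ge l_4^k$ for each $k$.

Let $p_1<p_2<p_3$ be the division points of $R$, and put $z_n=R^{-n}(0)$, so that $z_1=p_3$. By the observation following the table, the points $\dots,z_3,z_2$ lie in the interiors of the $\Delta_i$, and their itinerary is the left-infinite word
\begin{equation}\label{back}
\cdots W_3^3\,W_3^2\,W_3^1.
\end{equation}
Hence the $z_n$ are distinct, and none is $p_1$ or $p_2$. They are dense, because the part of the orbit coded by $W_3^{k+3}$ visits every floor of level $k$.

Let $F_j^k$ be the frequency of the letter $2$ in $W_j^k$.

\begin{lemma}\label{freq}
We have $F_2^k\ge\frac34$ and $F_3^k\le\frac14$ for all $k$, and $F_3^k$ converges to a limit $\theta$. The numbers
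\[
A_n=\#\{0\le i\le n:z_i\in\Delta_2\}-\theta(n+1)
\]
satisfy $|A_n|\le C\sqrt{n+1}$ for a constant $C$.
\end{lemma}
\begin{proof}
From $W_2^{k+1}=W_4^k(W_2^k)^{m_{k+1}}(W_3^k)^{n_{k+1}}$ we get $|F_2^{k+1}-F_2^k|\le2^{-k-3}$. As $F_2^0=1$, the first claim follows.

From $W_3^{k+1}=W_4^kW_1^k(W_3^k)^{n_{k+1}-1}$ we get $|F_3^{k+1}-F_3^k|\le e_k:=2L_k/|W_3^{k+1}|$. Since $|W_3^{k+1}|\ge100L_k^2$, we have
\[
e_k\le\frac1{50L_k},\qquad e_k\le\frac15|W_3^{k+1}|^{-1/2},\qquad e_{k+1}\le\frac{e_k}{100}.
\]
As $F_3^0=0$, it follows that $F_3^k\le\frac1{25}$, that the limit $\theta$ exists, and that $|F_3^k-\theta|\le2e_k$.

For a word $V$, let $\Psi(V)$ be the number of $2$s in $V$ minus $\theta|V|$. We show by induction on $k$ that $|\Psi(V)|\le2\sqrt{|V|}$ for every suffix $V$ of $W_3^k$. This is clear for $k=0$. A suffix of $W_3^{k+1}$ of length $N$ has the form $V'(W_3^k)^r$, and the $r$ copies of $W_3^k$ contribute at most $2e_kN\le\frac25\sqrt N$. There are two cases.
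\begin{itemize}
\item $V'$ is a suffix of $W_4^kW_1^k$ and $r=n_{k+1}-1$. Then $|\Psi(V')|\le2L_k\le\sqrt N$.
\item $V'$ is a proper suffix of $W_3^k$. If $r=0$, the inductive hypothesis applies directly. Otherwise $|V'|\le N/2$, so $|\Psi(V')|\le\sqrt{2N}$.
\end{itemize}
This completes the induction. The lengths $|W_3^k|$ grow at least geometrically, so the bound on $A_n$ follows from (\ref{back}).
\end{proof}

\subsection{Construction of the map}
Regard $[0,1)$ as a circle. Then $R$ is continuous except at $0$, $p_1$ and $p_2$. Let $\Theta=(l_4,l_4+l_2)$ be the interior of $R(\Delta_2)$, and let $p_*=R^{-1}p_1$. Since $p_1=l_1<l_4$, the point $p_*$ lies in $\Delta_4$. Neither $p_*$ nor the endpoints $Rp_1$ and $R0$ of $\Theta$ is one of the $z_n$.

The arc $\Theta$ contains infinitely many $z_n$, but not $z_0$. By the intermediate value theorem there is $\lambda\in(1,2)$ with $\sum_{z_n\in\Theta}\lambda^{-n}=\lambda$. Let $\nu$ be the probability measure which gives $z_n$ mass $(1-\lambda^{-1})\lambda^{-n}$. Then
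\begin{equation}\label{conformal}
\nu(\Theta)=\lambda\nu\{z_0\},\qquad\text{and}\qquad\nu(RB)=\lambda\nu(B)\text{ whenever }z_0\notin B.
\end{equation}

Cut the circle at $p_1$ and replace each $z_n$ by an interval of length $\nu\{z_n\}$. More precisely, define the \emph{gap} $\Gamma_n\subset[0,1]$ to be the open interval with endpoints $\nu((p_1,z_n))$ and $\nu((p_1,z_n])$, where arcs are taken in the positive direction. The gaps have total length $1$. Let $\xi$ be the continuous monotone map from $[0,1]$ onto the circle which collapses each $\overline{\Gamma_n}$ to $z_n$. It sends $0$ and $1$ to $p_1$, and makes no other identifications.

Let $T$ map $\Gamma_{n+1}$ onto $\Gamma_n$, and $\Gamma_0$ onto $\xi^{-1}\Theta$, by increasing affine maps. By (\ref{conformal}) they all have slope $\lambda$. We claim that they fit together into a single affine map on each of
\[
I_1=\xi^{-1}(p_1,p_2),\qquad I_2=\xi^{-1}(p_2,p_*),\qquad I_3=\xi^{-1}(p_*,p_1).
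\]
On the first two arcs, $R$ is continuous and increasing, omits the value $p_1$, and multiplies $\nu$ by $\lambda$. So $T$ preserves the order of the gaps there and multiplies the distances between them by $\lambda$. The same holds on the third arc, except that $R$ jumps across $\Theta$ at $z_0$. This jump is filled exactly by $T(\Gamma_0)$. The claim follows, and it defines our map $T$. Its values at the partition points are irrelevant.

\begin{lemma}\label{trans}
Every open interval contains a subinterval whose iterates lie in gaps until one of them equals $\xi^{-1}\Theta$. The map $T$ is transitive.
\end{lemma}
\begin{proof}
An interval is expanded by $\lambda$ for as long as it lies in a single gap. When it ceases to do so, its image under $\xi$ is a non-degenerate arc, so it contains some $\Gamma_n$. Then $T^{n+1}\Gamma_n=\xi^{-1}\Theta$. This interval contains $\Gamma_k$ for arbitrarily large $k$, so its iterates cover every gap. The gaps are dense, and Baire's theorem gives a dense orbit.
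\end{proof}

Add the endpoints of $\Gamma_0$ to the partition points, so that $\Gamma_0$ becomes a letter. Let $X'\subset X_T$, $\Sigma'$ and $\pi$ be the analogues of $X_T$, $\Sigma$ and $\pi$ for the finer partition. We identify the points of $X'$ with their itineraries. Put $K=[0,1]\setminus\bigcup_n\Gamma_n$. On $K\cap X'$ we have $\xi\circ T=R\circ\xi$, and this set is invariant. So a point of $X'$ first enters $\Gamma_0$ at time $n$ if and only if it lies in $\Gamma_n$.

\subsection{Construction of the function}
We first work on $\Sigma'$. Let $E_n$ be the clopen set of sequences in which the letter $\Gamma_0$ occurs at time $0$ and next occurs at time $n+1$. Put $\psi=1_{I_1}-\theta$. Its sum along a passage through $\Gamma_n,\dots,\Gamma_0$ is $A_n$. Define
\[
\chi_n=\frac{A_n}{n+1}\sum_{j=0}^n1_{E_n}\circ\sigma^j,\qquad\widetilde\varphi=\psi-\sum_{n\ge0}\chi_n.
\]

\begin{lemma}\label{unif}
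The series $\sum_n|\chi_n|$ converges uniformly. In particular $\widetilde\varphi\in C(\Sigma')$.
\end{lemma}
\begin{proof}
Fix $\omega$. List the pairs $(j,n)$ with $0\le j\le n$ and $\sigma^j\omega\in E_n$ as $(j_0,N_0)$, $(j_1,N_1),\dots$, in order of increasing $j$. Then $j_{i+1}\ge j_i+N_i+1\ge2j_i+1$, so $N_i+1\ge j_i+1\ge2^i$. By Lemma \ref{freq},
\[
\sum_{n\ge L}|\chi_n(\omega)|\le C\sum_{i\ge0}\max\{L,2^i\}^{-1/2}.
\]
The right side does not depend on $\omega$, and it tends to $0$ as $L\to\infty$.
\end{proof}

\begin{lemma}\label{dimzero}
The points of $X'$ which are irregular for $\widetilde\varphi$ form a set of Hausdorff dimension $0$.
\end{lemma}
\begin{proof}
Suppose first that $x\in X'$ visits $\Gamma_0$ at infinitely many times $t_1<t_2<\cdots$, and that $t_{i+1}=O(t_i)$. We show that $\frac1NS_N\widetilde\varphi(x)\to0$. Put $N_i=t_{i+1}-t_i-1$ and $\psi_L=\psi-\sum_{n<L}A_n1_{E_n}$. Each $\chi_n-A_n1_{E_n}$ is a coboundary. So by Lemma \ref{unif}, it is enough to show that $\limsup_N\frac1N|S_N\psi_L(x)|$ tends to $0$ as $L\to\infty$.

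Let $t_i<N\le t_{i+1}$. A completed passage contributes $A_{N_j}$ to $S_N\psi(x)$. When $N_j<L$, this is cancelled by the term $A_{N_j}1_{E_{N_j}}$ at time $t_j$. The unfinished passage contributes a difference of two numbers $A_n$ with $n\le N_i=O(N)$. Therefore
\[
|S_N\psi_L(x)|\le\sum_{j<i,\ N_j\ge L}|A_{N_j}|+O(\sqrt N)\le\frac{CN}{\sqrt L}+O(\sqrt N),
\]
as required.

It remains to show that the other points form a set of dimension $0$. Those which visit $\Gamma_0$ finitely often lie in countably many affine copies of $K$. For each $n$, the set $K$ is covered by $n+1$ intervals of total length $\lambda^{-n}$, so $\dimh K=0$.

If $t_{i+1}/t_i$ is unbounded, then for every $B$ there are infinitely many $t$ such that $T^tx\in\Gamma_n$ for some $n\ge Bt$. For given $t$ and $n$, this condition confines $x$ to at most $3^t$ intervals of length at most $\lambda^{-n}$. The series $\sum_t3^t\sum_{n\ge Bt}\lambda^{-sn}$ converges when $sB\log\lambda>\log3$. Since $B$ is arbitrary, these points also form a set of dimension $0$.
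\end{proof}

\begin{lemma}\label{residual}
The points of $X'$ which are irregular for $\widetilde\varphi$ form a residual subset of $[0,1]$.
\end{lemma}
\begin{proof}
Let $j\in\{2,3\}$ and $k\ge3$. Write $W_j^k=VV'$, where $V$ ends at the first occurrence of the letter $2$. Then $|V|\le L_3$, and the next floor of the tower lies in $\Theta$. In that floor, choose a point which is not on the $R$-orbit of $0$, $p_1$ or $p_2$, and let $x\in K\cap X'$ be its preimage under $\xi$. The orbit of $x$ never visits $\Gamma_0$, so every $\chi_n$ vanishes along it. Hence
\[
\frac1{|V'|}S_{|V'|}\widetilde\varphi(x)=F_j^k-\theta+o(1)\qquad(k\to\infty).
\]
The right side tends to $0$ for $j=3$, and has lower limit at least $\frac12$ for $j=2$.

By Lemma \ref{trans}, every open interval contains a preimage of $x$ in $X'$, under an iterate which does not depend on $k$. So for each $N$, the set of points of $X'$ with $\frac1nS_n\widetilde\varphi>\frac13$ for some $n\ge N$ is open and dense in $X'$. The same is true for the condition $\frac1nS_n\widetilde\varphi<\frac16$. Since $X'$ has countable complement, the lemma follows.
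\end{proof}

Finally, we pass from $\Sigma'$ to the interval.

\begin{lemma}\label{descend}
There is $\varphi\in C([0,1])$ such that $\frac1nS_n(\varphi\circ\pi-\widetilde\varphi)\to0$ uniformly on $\Sigma'$.
\end{lemma}
\begin{proof}
We first show that the countable set $\Sigma'\setminus X'$ contains no periodic sequence. Every sequence in this set has a shift which $\pi$ sends to a partition point. So it is enough to show that $\pi\omega$ is not a partition point when $\omega$ is periodic.

Suppose that the letter $\Gamma_0$ does not occur in $\omega$. The interval determined by $\omega_0\dots\omega_N$ meets some $\Gamma_n$, necessarily with $n>N$. So the occurrences of the letter $2$ in (\ref{back}) are periodic, with one fixed period, along arbitrarily long stretches. For each $k$, all long enough stretches contain both $W_2^k$ and $W_3^k$. For large $k$ this contradicts $F_2^k-F_3^k\ge\frac12$.

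So the letter $\Gamma_0$ occurs in $\omega$. Let $n$ be the first positive time at which it does. Then $\pi\omega$ lies in the closure of $\Gamma_n$, or in the closure of $\Gamma_0\cap T^{-1}\Gamma_{n-1}$. The first set contains no partition point, because $z_n\notin\{0,p_1,p_2,p_*\}$. The second lies inside $\Gamma_0$, because $z_{n-1}$ is not an endpoint of $\Theta$. This proves the assertion.

Atoms of a finite invariant measure are periodic, so every such measure on $\Sigma'$ is carried by $X'$, where $\pi$ is injective. Let $\mathcal B\subset C(\Sigma')$ be the closure of the space of coboundaries $u\circ\sigma-u$. The dual of $C(\Sigma')/\mathcal B$ is the space of invariant signed measures $\mu$, with the total variation norm. For such a measure, $|\mu|$ is also invariant, and so $\|\pi_*\mu\|=\|\mu\|$. Thus the operator
\[
C([0,1])\to C(\Sigma')/\mathcal B,\qquad\varphi\mapsto\varphi\circ\pi+\mathcal B,
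\]
has an isometric adjoint. A bounded operator between Banach spaces whose adjoint is bounded below is surjective \cite[Theorem 4.13]{Ru}. Hence $\varphi\circ\pi-\widetilde\varphi\in\mathcal B$ for some $\varphi$. The averages of every element of $\mathcal B$ tend to $0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The map $T$ is transitive by Lemma \ref{trans}. By Lemma \ref{descend}, $\varphi$ and $\widetilde\varphi$ have the same irregular points in $X'$, and the complement of $X'$ is countable. So $\Irr(\varphi,T)$ is residual by Lemma \ref{residual}, and has dimension $0$ by Lemma \ref{dimzero}. By Lemma \ref{bowen}, its entropy is $0$.
\end{proof}

\subsection{Some final comments}
\begin{remark}
By \cite{NY}, a map as in Theorem \ref{counter} cannot have dense periodic measures. A failure of density does not by itself give the theorem: by Theorem \ref{pe}, the averages of $\varphi$ must converge at every point which is not Liouville. Theorem \ref{pe}(3) also shows that in any such example the function is not H\"older and the coefficients of the map are not all algebraic.
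\end{remark}

\begin{remark}
In the second alternative of Theorem \ref{gap} we bound the pressure of the irregular set but do not compute it. Example \ref{sharp} shows that the bound cannot be lowered in general. Transitivity cannot be dropped from Theorem \ref{pm}, as is seen from a map with two invariant intervals of different positive entropies.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AM} Ll. Alsed\`a and M. Misiurewicz, \emph{Semiconjugacy to a map of a constant slope}, Discrete Contin. Dyn. Syst. Ser. B 20 (2015), 3403--3413.
\bibitem{BS} L. Barreira and J. Schmeling, \emph{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. 116 (2000), 29--70.
\bibitem{BNRR} P. G. Barrientos, Y. Nakano, A. Raibekas and M. Roldan, \emph{Topological entropy and Hausdorff dimension of irregular sets for non-hyperbolic dynamical systems}, arXiv:2103.11262.
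\bibitem{CKS} E. Chen, T. K\"upper and L. Shu, \emph{Topological entropy for divergence points}, Ergodic Theory Dynam. Systems 25 (2005), 1173--1208.
\bibitem{CT1} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. 192 (2012), 785--817.
\bibitem{CT2} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity via obstruction entropies}, Ergodic Theory Dynam. Systems 34 (2014), 1816--1831.
\bibitem{CT3} V. Climenhaga and D. J. Thompson, \emph{Unique equilibrium states for flows and homeomorphisms with non-uniform structure}, Adv. Math. 303 (2016), 745--799.
\bibitem{CTY} V. Climenhaga, D. J. Thompson and K. Yamamoto, \emph{Large deviations for systems with non-uniform structure}, Trans. Amer. Math. Soc. 369 (2017), 4167--4192.
\bibitem{DOT} Y. Dong, P. Oprocha and X. Tian, \emph{On the irregular points for systems with the shadowing property}, Ergodic Theory Dynam. Systems 38 (2018), 2108--2131.
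\bibitem{Fe} J. Feldman, \emph{New $K$-automorphisms and a problem of Kakutani}, Israel J. Math. 24 (1976), 16--38.
\bibitem{Ho} F. Hofbauer, \emph{Piecewise invertible dynamical systems}, Probab. Theory Related Fields 72 (1986), 359--386.
\bibitem{HR} F. Hofbauer and P. Raith, \emph{Density of periodic orbit measures for transformations on the interval with two monotonic pieces}, Fund. Math. 157 (1998), 221--234.
\bibitem{Ke} M. Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. 26 (1977), 188--196.
\bibitem{LV} H. Lima and P. Varandas, \emph{On the rotation sets of generic homeomorphisms on the torus $\mathbb T^d$}, Ergodic Theory Dynam. Systems 41 (2021).
\bibitem{LTY} W. Lin, X. Tian and C. Yu, \emph{Variations of topological theory and ergodic theory via gap function in non-uniform specification}, arXiv:2508.17800.
\bibitem{NY} Y. Nakano and K. Yamamoto, \emph{Irregular sets for piecewise monotonic maps}, arXiv:1912.12081.
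\bibitem{Pe} Ya. B. Pesin, \emph{Dimension theory in dynamical systems}, University of Chicago Press, 1997.
\bibitem{PP} Ya. B. Pesin and B. S. Pitskel', \emph{Topological pressure and the variational principle for noncompact sets}, Funct. Anal. Appl. 18 (1984), 307--318.
\bibitem{PS1} C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity 18 (2005), 237--261.
\bibitem{PS2} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems 27 (2007), 929--956.
\bibitem{Ru} W. Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.
\bibitem{TV} F. Takens and E. Verbitskiy, \emph{On the variational principle for the topological entropy of certain non-compact sets}, Ergodic Theory Dynam. Systems 23 (2003), 317--348.
\bibitem{Th1} D. J. Thompson, \emph{The irregular set for maps with the specification property has full topological pressure}, Dyn. Syst. 25 (2010), 25--51.
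\bibitem{Th2} D. J. Thompson, \emph{Irregular sets, the $\beta$-transformation and the almost specification property}, Trans. Amer. Math. Soc. 364 (2012), 5395--5414.
\bibitem{Wa} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.
\bibitem{ZC} C. Zhao and E. Chen, \emph{On the topological pressure of the saturated set with non-uniform structure}, Topol. Methods Nonlinear Anal. 51 (2018).
\end{thebibliography}

\end{document}
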